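# Radionic Non-uniform Black Strings beyond the Gradient Expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charged black strings between two Randall–Sundrum branes are shown to exist as smooth solutions of the full five-dimensional equations. Every non-extremal radionic black hole of the low energy effective action lifts to such a string when the bulk curvature radius is small enough. Weakly charged strings exist at every brane separation and horizon radius, apart from a discrete set of resonances. On the brane, the radion hair has a definite sign: the branes are everywhere farther apart than at infinity. In the bulk, with the warp factor removed, a weakly charged horizon narrows monotonically if and only if the neutral string has no Gregory–Laflamme mode. Otherwise it has a neck, and the number of necks can be arbitrarily large.

## I. Introduction

In the two-brane model of Randall and Sundrum [1], our universe is a boundary of a slice of AdS₅. The simplest black hole in this model is the uniform black string, whose sections are Schwarzschild geometries [2]. It has a Gregory–Laflamme instability when the lightest Kaluza–Klein (KK) graviton is light enough [3].

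Matter on a brane deforms the string. Tamaki, Kanno and Soda [4] studied this effect for a Maxwell field and a dilaton, using the effective action of the gradient expansion [5]. They found numerically that the dilatonic black holes of Ref. [6] acquire radion hair. At first order in the expansion, they showed that the horizon narrows toward the negative tension brane. They left open what happens when KK modes matter, and named a more complicated horizon as one possibility.

Other work on charged braneworld black holes includes numerical evolution off the brane [7] and extremal near-horizon geometries [8]. Neutral black holes on a single brane have been constructed numerically [9]. To our knowledge, it has not been shown that the strings of Ref. [4] correspond to any solution of the five-dimensional equations.

Here we prove that they do. We also construct strings where the gradient expansion fails, and determine their shape with the whole KK tower included.

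Several tools are borrowed. We use DeTurck's method [10], which was applied to branes in Ref. [9]. Our gauge is a nonlinear extension of the 't Hooft–Feynman gauge of Ref. [11]. The radial operator in Appendix A is that of Kol and Sorkin [12], and the proof of Theorem 2 adapts the splitting argument of Ref. [13].

Section II states the results and Sec. III derives the basic equations. Section IV constructs the solutions and treats the radion hair. Section V describes the horizon, and Sec. VI concludes.

## II. Bulk Equations and the Effective Action

Let $\ell$ be the AdS radius and $\varepsilon=\ell/2$. We set the five-dimensional gravitational coupling to $\tilde\kappa^2=\ell$, which is $\kappa=1$ in Ref. [4].

We work in Euclidean signature on $X\times I$, with $X=\mathbb R^2\times S^2$ and $I=[0,1]\ni y$. All fields are invariant under $O(2)\times SO(3)$, and Euclidean time $\tau$ is the angle in $\mathbb R^2$. A smooth invariant metric continues to a static metric with a regular horizon at the origin of $\mathbb R^2$. Its surface gravity is fixed by the period of $\tau$, so the zeroth law holds exactly.

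The positive tension ($\oplus$) brane is at $y=0$. It carries the Lagrangian $-\frac12(\partial\phi)^2-\frac14e^{-2a\phi}F^2$, with stress tensor $T$. We take $F=Q\sin\theta\,d\theta\wedge d\varphi$, which solves the Maxwell equations identically. The negative tension ($\ominus$) brane at $y=1$ is empty.

Let $\gamma$ and $K$ be the metric and extrinsic curvature of a surface of constant $y$, with unit normal $n$ toward increasing $y$. Put $S^\mu_\nu=K^\mu_\nu+\delta^\mu_\nu/\ell$. The equations for the bulk metric $G$ and the dilaton are

$$E:=\mathrm{Ric}(G)+4G/\ell^2=0,\tag{1}$$

$$S|_{y=0}=-\varepsilon\big(T-\tfrac13\mathrm{tr}\,T\big),\qquad S|_{y=1}=0,\tag{2}$$

$$\Delta_\gamma\phi+\tfrac a2e^{-2a\phi}F^2_\gamma=0\quad\text{at }y=0.\tag{3}$$

Without loss of generality we write

$$G=\frac{\varepsilon^2dy^2}{u^2}+u\,q_{\mu\nu}(dx^\mu+\varepsilon\beta^\mu dy)(dx^\nu+\varepsilon\beta^\nu dy),\qquad u=v-y,\tag{4}$$

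where $q,v,\beta$ depend on $x$ and $y$. Four-dimensional operations refer to $q$ unless marked otherwise.

The effective theory keeps only $q=q(x)$, $v=\sigma(x)>1$ and $\beta=0$. Then $q$ is the Einstein frame metric, and $\Psi=1/\sigma=1-e^{-2d/\ell}$ is the radion of Ref. [4], where $d$ is the brane separation. For $\Phi=(\sigma,\phi)$ define

$$\mathsf g=\frac{3\,d\sigma^2}{2\sigma(\sigma-1)}+\sigma\,d\phi^2,\qquad \Theta_{\mu\nu}=\mathsf g_{ij}\partial_\mu\Phi^i\partial_\nu\Phi^j .$$

The effective Lagrangian of Ref. [4] is $\frac12(R-\mathrm{tr}\,\Theta)-\frac14e^{-2a\phi}F^2$. Its Einstein equation is

$$\mathrm{Ric}=\Theta+M,\qquad M^\mu_\nu=\rho\,\mathrm{diag}(-1,-1,1,1),\qquad \rho=\frac{Q^2e^{-2a\phi}}{2r^4},\tag{5}$$

where $r$ is the area radius.

An *effective black hole* is a smooth solution $p_0=(q_0,\sigma_0,\phi_0)$ of this theory on $X$ with $\inf\sigma_0>1$. We require it to approach flat $S^1\times\mathbb R^3$ with constant scalars as $O(1/r)$, each derivative gaining a power of $1/r$. These are the solutions computed in Ref. [4]. Appendix C checks that they exist. A bulk solution is *asymptotically flat* if it approaches the Randall–Sundrum vacuum, with some separation $d_\infty$, as $r\to\infty$.

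For $Q=0$, Schwarzschild $q_0$ and constant scalars, Eq. (4) is the uniform string. Its KK masses $0<m_1<m_2<\cdots$ are defined by the nonzero Neumann eigenvalues $m_n^2$ of $-\varepsilon^{-2}\partial_yu^3\partial_y$. Let $-m_*^2$ be the negative Lichnerowicz eigenvalue of $q_0$ [14]. The Gregory–Laflamme mode is present when $m_1<m_*$ [3].

Finally, let $R(s)$ be the area radius of the horizon at proper distance $s$ along it from the $\oplus$-brane. As in Ref. [4], we remove the warp factor and study

$$\hat R=e^{s/\ell}R,\qquad \frac{d\ln\hat R}{ds}=S^\theta_\theta .\tag{6}$$

**Theorem 1 (existence).**

(A) Let $p_0$ be an effective black hole with any $Q$ and $a$. For all sufficiently small $\ell$, Eqs. (1)–(3) have a smooth asymptotically flat solution with $(q,v,\phi,\beta)=(q_0,\sigma_0,\phi_0,0)+O(\ell)$ uniformly.

(B) Let $p_0$ be a uniform string with any $\ell$, $d$ and horizon radius $r_H$, such that $m_n\ne m_*$ for all $n$. For every $a$, it belongs to a family of smooth asymptotically flat solutions, analytic in $Q^2$ near zero, with fixed temperature and $d_\infty$.

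At fixed $d/\ell$, the condition in (B) excludes only a discrete set of values of $r_H/\ell$.

**Theorem 2 (hair).** In every smooth asymptotically flat solution with $Q\neq0$, each point of the $\oplus$-brane is at distance greater than $d_\infty$ from the $\ominus$-brane.

**Theorem 3 (shape).** Let $Q\ne0$.

(A) For the solutions of Theorem 1(A) with $\ell$ small, $\hat R$ is strictly decreasing.

(B) For the solutions of Theorem 1(B) with $Q$ small, $\hat R$ is strictly decreasing if $m_1>m_*$. It has an interior local minimum if $m_1<m_*$. If $m_n/m_*$ is close enough to 1 at fixed $d/\ell$, then $d\hat R/ds$ changes sign at least $n-1$ times.

## III. Basic Equations

Put $w=\ln u$, and let a dot denote $\partial_y-\varepsilon\mathcal L_\beta$. Then $\Sigma:=\ell S=\dot v+uq^{-1}\dot q$. The Gauss–Codazzi decomposition, with lapse $\varepsilon/u$ and $\gamma=uq$, gives

$$\begin{aligned}
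E_{\mu\nu}&=R_{\mu\nu}-\tfrac32w_\mu w_\nu-\tfrac12q_{\mu\nu}\Delta w-\frac{u}{4\varepsilon^2}q_{\mu\lambda}\big(2u\dot\Sigma-4\Sigma-\mathrm{tr}\Sigma+\Sigma\,\mathrm{tr}\Sigma\big)^\lambda_\nu,\\
uE_{nn}&=\Delta w-\frac{u}{4\varepsilon^2}\big(2u\,\mathrm{tr}\dot\Sigma-2\,\mathrm{tr}\Sigma+\mathrm{tr}(\Sigma^2)\big),\\
2\varepsilon E_{n\mu}&=\nabla_\nu\Sigma^\nu_\mu-\nabla_\mu\mathrm{tr}\Sigma+2w_\nu\Sigma^\nu_\mu-\tfrac12w_\mu\mathrm{tr}\Sigma ,
\end{aligned}\tag{7}$$

where $w_\mu=\partial_\mu w$.

We fix the gauge with the vector $V=\zeta(\partial_y-\varepsilon\beta)+W$, where

$$\begin{aligned}
\zeta&=-\frac{u^2}{2\varepsilon^2}(2\dot v+\mathrm{tr}\Sigma),\qquad W=B+\varepsilon^{-1}\partial_y(u^3\beta),\\
B^\mu&=q^{\nu\lambda}\big(\Gamma[q]-\Gamma[q_0]\big)^\mu_{\nu\lambda}-2\,\mathsf g_{ij}(\Phi_0)(\Phi-\Phi_0)^i\,q_0^{\mu\nu}\partial_\nu\Phi_0^j .
\end{aligned}\tag{8}$$

Here $\Phi=(v,\phi)$, with $\phi$ independent of $y$. We replace Eq. (1) by

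$$uE=\tfrac12H,\qquad H=\mathcal L_VG,\tag{9}$$

and prove afterwards that $V=0$. The components of $H$ are given by

$$\begin{aligned}
&u^{-1}H_{\mu\nu}+\tfrac12q_{\mu\nu}H_{nn}=(\zeta\dot q+\mathcal L_Wq+\dot\zeta q)_{\mu\nu}=:D_{\mu\nu},\\
&H_{nn}=2(\dot\zeta-\zeta\dot w-W\cdot\nabla w),\qquad H_{n\mu}=\varepsilon^{-1}u^2q_{\mu\nu}\dot W^\nu+\varepsilon u^{-1}\nabla_\mu\zeta .
\end{aligned}\tag{10}$$

Insert Eqs. (7) and (10) into Eq. (9), using $\dot u=\dot v-1$. The combination $E_{\mu\nu}+\frac12\gamma_{\mu\nu}E_{nn}$ and the other two components give

$$\begin{aligned}
\mathrm{Ric}-\tfrac32dw\,dw-\tfrac12\mathcal L_Wq-\tfrac12\varepsilon^{-2}(u^3\dot q)^{\textstyle\cdot}&=\varepsilon^{-2}\mathcal Q,\\
\Delta w+W\cdot\nabla w+\varepsilon^{-2}u(u\dot v)^{\textstyle\cdot}&=\varepsilon^{-2}\mathcal Q,\\
\mathrm{div}\,\dot q-\tfrac12\nabla\mathrm{tr}\,\dot q-\dot W&=\mathcal Q'.
\end{aligned}$$

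Each $\mathcal Q$ is quadratic in $(\dot q,\dot v)$, and $\mathcal Q'$ is bilinear in $\nabla v$ and $(\dot q,\dot v)$. Their coefficients depend only on $q$ and $u$.

Now expand the dots. In the first equation, the leading terms in $\beta$ cancel against $\mathcal L_{W-B}q$. In the third, the terms $\nabla\partial_yq$ cancel against $\partial_yB$. The result is

$$\mathrm{Ric}-\tfrac32dw\,dw-\tfrac12\mathcal L_Bq-\tfrac12\varepsilon^{-2}\partial_y(u^3\partial_yq)=\mathcal R_q,\tag{11}$$

$$u^{-1}(\Delta w+B\cdot\nabla w)+\varepsilon^{-2}\partial_y(u\,\partial_yv)=\mathcal R_v,\tag{12}$$

$$\Delta\beta+\varepsilon^{-2}\partial_y^2(u^3\beta)=\mathcal R_\beta .\tag{13}$$

Only the structure of the remainders is needed. Each term of $\mathcal R$ contains at least one of the factors

$$\varepsilon^{-1}\partial_y(q,v,\beta),\qquad \varepsilon^{-1}\beta,\qquad\nabla\beta .\tag{14}$$

Its other factors are a bounded coefficient analytic in the fields, first derivatives along $X$, and at most one second derivative, of type $\nabla^2$ or $\varepsilon^{-1}\nabla\partial_y$. About a uniform string, $\mathcal R$ has no linear part.

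On both branes we impose $\beta=0$, $\zeta=0$ and Eq. (2). At $y=1$ this gives $\partial_yq=\partial_yv=0$. At $y=0$ it gives

$$\varepsilon^{-2}\partial_yq=-2u^{-3}(u\,d\phi\,d\phi+M),\qquad \varepsilon^{-2}\partial_yv=\frac{|\nabla\phi|^2}{3u}.\tag{15}$$

We also replace Eq. (3) by

$$\nabla\cdot(u\nabla\phi)+\tfrac a2e^{-2a\phi}F^2+uW\cdot\nabla\phi=0\quad\text{at }y=0 .\tag{16}$$

A solution of this system with $V=0$ solves Eqs. (1)–(3).

## IV. View from the Brane

We split the fields into massless modes and KK modes, and treat cases (A) and (B) together. Norms are taken with $q_0$. In case (A), all constants are independent of $\varepsilon$.

For $j=0,1,2$, let $Z_j$ be the space of invariant tensors on $X$ with norm

$$\|f\|_{Z_j}=\sum_{i=0}^{6-j}\|r^{i+j-1}\nabla^if\|_{L^2}.$$

At large $r$ these are the usual weighted spaces on $\mathbb R^3$ [15], and $f=o(r^{-j-1/2})$. The Sobolev inequalities give $Z_0Z_j\subset Z_j$, $Z_jZ_2\subset Z_2$ and $Z_1Z_1\subset Z_1\cap Z_2$.

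### A. Massless modes

Integrate Eqs. (11) and (12) over $y$, replacing the total derivatives by their prescribed boundary values, and append Eq. (16). Call the resulting expressions $\bar{\mathcal F}$.

For $y$-independent fields $p$ with $\beta=0$, we write $\bar{\mathcal F}=\mathcal F(p)$. Since $\frac32\int u^{-2}dy=\mathsf g_{\sigma\sigma}$, the equations $\mathcal F=0$ are the effective equations with $\mathrm{Ric}$ replaced by $\mathrm{Ric}-\frac12\mathcal L_Bq$ and $\Delta\Phi^i$ by $\Delta\Phi^i+B\cdot\nabla\Phi^i$. In particular $\mathcal F(p_0)=0$.

Let $Z_0^+$ be $Z_0$ enlarged by three directions: constant $\delta\sigma$, constant $\delta\phi$, and a fixed $\delta q$ equal to $d\tau^2$ at large $r$.

**Lemma 1.** There is a closed subspace $\mathcal Z\subset Z_0^+$ such that $D\mathcal F(p_0):\mathcal Z\to Z_2$ is an isomorphism. In case (B) one can take $\mathcal Z=Z_0$.

*Proof.* Hardy's inequality $\|f/r\|\le C\|\nabla f\|$ and weighted elliptic regularity show that $\Delta:Z_0\to Z_2$ is an isomorphism. After normalizing its components, $D\mathcal F-\Delta=O(r^{-2})\nabla+O(r^{-3})$, which is compact. So $D\mathcal F$ has index 0 on $Z_0$ and index 3 on $Z_0^+$. It suffices to show that its kernel has dimension at most 3.

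Put $J=-\Delta+\Theta-M$. An invariant vector $\xi$ is radial, so by Eq. (5)

$$(\Theta-M)(\xi,\xi)\ge0.\tag{17}$$

If $J\xi=0$, then $|\xi|^2$ is subharmonic. At infinity the solutions of this radial equation behave as $r$ or $r^{-2}$. Hence $J\xi=0$ and $\xi=o(r)$ imply $\xi=0$.

Take a kernel element. The linearized Bianchi identity gives $(\Delta+\mathrm{Ric}-2\Theta)\delta B=0$, that is, $J\delta B=0$. Thus $\delta B=0$, and the element solves the linearized effective equations.

A smooth radial gauge vector of size $o(r)$ brings the metric to the form $dx^2+\alpha^2d\tau^2+r^2d\Omega^2$. The equations then express $(r^2\alpha')'$, $(\alpha rr')'$ and $(\alpha r^2\Phi')'$ as $\alpha$ times smooth functions of $r,\Phi,\Phi'$. Smoothness fixes $\alpha(0)=0$ and $\alpha'(0)$. Integration from $x=0$ gives Volterra equations, so the linearized solution is determined by $\delta r,\delta\sigma,\delta\phi$ at the horizon.

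If these three numbers vanish, the kernel element is $\mathcal L_\xi p_0$ with $\xi=o(r)$. Then $0=\delta B=-J\xi$, so it is zero. This proves the dimension bound.

In case (B), a kernel element in $Z_0$ has decaying harmonic scalars, which vanish. Its metric is a variation of Schwarzschild with fixed asymptotic period $4\pi r_H$. Its horizon data therefore vanish, and so does the element. ∎

### B. Kaluza–Klein modes

Write $q=\bar q(x)+\tilde q$ and $v=\sigma(x)+\tilde v$. Put $p=(\bar q,\sigma,\phi)$, $U=(\tilde q,\tilde v,\beta)$ and $u_0=\sigma_0-y$. On the background $q_0$ define

$$\mathcal MU=-\big(\partial_y(u_0^3\partial_y\tilde q),\ u_0^2\partial_y(u_0\partial_y\tilde v),\ \partial_y^2(u_0^3\beta)\big),$$

$$\mathcal P=(\Delta_L,-\Delta,-\Delta)+\varepsilon^{-2}\mathcal M,$$

where $\Delta_L$ is the Lichnerowicz operator.

At each $x$, the operator $\mathcal M$ is self-adjoint and nonnegative for the weights $(1,u_0^{-2},u_0^3)$, with Neumann, Neumann and Dirichlet conditions. Its kernel consists of the $y$-independent $\tilde q,\tilde v$. Let $\Pi$ be the orthogonal projection onto this kernel.

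Let $\mathcal X$ be the space of $U$ with $\Pi U=0$ and $\beta=0$ on the branes, normed by

$$\|U\|_{\mathcal X}=\sum_{j=0}^2\varepsilon^{-j}\|U\|_{H^j(I;Z_j)} .$$

Since $H^1(I)\subset L^\infty(I)$,

$$\sup_y\big(\|U\|_{Z_1}+\varepsilon^{-1}\|U\|_{Z_2}+\varepsilon^{-1}\|\partial_yU\|_{Z_2}\big)\le C\varepsilon\|U\|_{\mathcal X}.\tag{18}$$

Thus every factor in (14) gains a power of $\varepsilon$.

**Lemma 2.** Assume case (B), or case (A) with $\varepsilon$ small. Given $f\in L^2(I;Z_2)$ and $g\in Z_1\cap Z_2$, there is a unique $U=\mathcal G(f,g)\in\mathcal X$ with

$$(1-\Pi)(\mathcal PU-f)=0,\qquad \partial_y(\tilde q,\tilde v)|_{0}=\varepsilon^2g,\qquad\partial_y(\tilde q,\tilde v)|_{1}=0 .$$

The operator $\mathcal G$ is bounded, uniformly in $\varepsilon$ in case (A).

The proof is in Appendix B.

### C. Existence of the black string

Let $\mathcal E(p,U)$ be the differences of the two sides of Eqs. (11)–(13), multiplied by $2$, $-u_0^2$ and $-1$. Let $g(p,U)$ be the right sides of Eq. (15). For $p\in p_0+\mathcal Z$ and $U\in\mathcal X$, define

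$$\Xi(p,U)=\big(\bar{\mathcal F},\ U-\mathcal G(\mathcal PU-\mathcal E,\,g)\big)\in Z_2\times\mathcal X .$$

At a zero of $\Xi$, the second component gives the boundary conditions and $(1-\Pi)\mathcal E=0$. The first then gives $\Pi\mathcal E=0$ and Eq. (16).

In each term of $\mathcal E$, one factor is estimated in $L^2(I;Z_2)$ and the others as multipliers, using Eq. (18). Products of two gradients of $p$ use $Z_1Z_1\subset Z_1\cap Z_2$. Hence $\Xi$ is analytic. Its first two derivatives are bounded uniformly in $\varepsilon$ for $p$ near $p_0$ and bounded $U$.

*Case (B).* At $Q=0$ we have $\Xi(p_0,0)=0$ and

$$D\Xi=\begin{pmatrix}D\mathcal F&0\\ *&1\end{pmatrix}.\tag{19}$$

This is invertible by Lemma 1. The implicit function theorem gives a zero that is analytic in $Q^2$. Since $\mathcal Z=Z_0$, the asymptotic data are unchanged.

*Case (A).* We start from $U_*=\varepsilon^2(q_1,v_1,0)$, where $\Pi U_*=0$ and

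$$\tfrac12\partial_y(u_0^3\partial_yq_1)=\mathrm{Ric}(q_0)-\tfrac32dw_0\,dw_0,\qquad \partial_y(u_0\partial_yv_1)=-u_0^{-1}\Delta w_0,$$

with boundary data $g(p_0,0)$. The solvability conditions of these Neumann problems are the effective equations. The sources are $O(r^{-4})$, so $U_*$ is bounded in $\mathcal X$. By Eqs. (14) and (18), $\Xi(p_0,U_*)=O(\varepsilon)$.

At this point, $\partial_U\mathcal E-\mathcal P$ and $\partial_Ug$ have norm $O(\varepsilon)$. Indeed, each of their terms either has an $O(\varepsilon)$ coefficient or acts through a quantity bounded in Eq. (18).

The same holds for $\partial_U\bar{\mathcal F}$, except for the terms $\int\Delta\tilde q\,dy$ and $\int u_0^{-2}\Delta\tilde v\,dy$. Because $\Pi U=0$, the first vanishes and the second involves only $\tilde v$ and $\nabla\tilde v$. So $\partial_U\bar{\mathcal F}=O(\varepsilon)$ as well. Finally, $\partial_p\bar{\mathcal F}=D\mathcal F+O(\varepsilon)$.

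Therefore $D\Xi$ has the form (19) up to $O(\varepsilon)$, and its inverse is uniformly bounded. The contraction principle gives a zero with

$$\|p-p_0\|_{Z_0^+}+\|U-U_*\|_{\mathcal X}\le C\varepsilon .\tag{20}$$

*Smoothness.* Locally $\nabla^2U$ and $\nabla\partial_yU$ lie in $H^1(I;H^3)$, so they are Hölder continuous. The equations give the same for $\partial_y^2U$. The system is a small perturbation of a diagonal elliptic system with Dirichlet and Neumann conditions. Schauder estimates, applied alternately to it and to Eq. (16), give smoothness up to the branes.

*Vanishing of $V$.* The vector $V$ lies in $H^1(X\times I)$ and is tangent to the branes. By the Codazzi equation and Eq. (2), $E_{n\mu}=0$ at $y=1$. At $y=0$, Eq. (16) gives

$$E_{n\mu}=-\varepsilon(\mathrm{div}_\gamma T)_\mu=\varepsilon u^{-1}(W\cdot\nabla\phi)\,\partial_\mu\phi .$$

Contract the Bianchi identity for $E$ with $V$ and integrate by parts. Using Eq. (9) and $\sqrt G=\varepsilon u\sqrt q$, we obtain

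$$0=\mathcal I:=\tfrac12\int\Big[|H|_G^2-\tfrac12(\mathrm{tr}_GH)^2\Big]+2\int_{y=0}u\,(W\cdot\nabla\phi)^2,$$

with measures $\sqrt q\,d^4x\,dy$ and $\sqrt q\,d^4x$. By Eq. (10), the bracket equals

$$|D|^2-\tfrac12(\mathrm{tr}D)^2+\tfrac32H_{nn}^2+2u^{-1}|H_{n\mu}|^2.$$

Regard $\mathcal I$ as a quadratic form in $(W,\zeta)$. Let $\mathcal I_0$ be the same form with coefficients evaluated at $(p_0,U=0)$.

In $\mathcal I_0$, the cross terms $2\partial_yW\cdot\nabla\zeta-2\partial_y\zeta\,\mathrm{div}W$ integrate to zero, because $\zeta$ vanishes on the branes. For the same reason, $\int(\partial_y\zeta+\zeta/u_0)^2dy=\int(\partial_y\zeta)^2dy$. Hence

$$\begin{aligned}
\mathcal I_0={}&\|V\|^2+2\int_{y=0}\sigma_0(W\cdot\nabla\phi_0)^2\\
&+\int\Big[3(W\cdot\nabla w_0)^2-\mathrm{Ric}(W,W)-6\,\partial_y(\zeta/u_0)\,W\cdot\nabla\sigma_0\Big],
\end{aligned}$$

where

$$\|V\|^2:=\int\Big[|\nabla W|^2+\varepsilon^{-2}u_0^3|\partial_yW|^2+\varepsilon^2u_0^{-3}|\nabla\zeta|^2+(\partial_y\zeta)^2\Big].$$

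In case (B), $\mathcal I_0=\|V\|^2$. In case (A), replace $W$ by its $y$-average $\bar W$ in the other terms. The Poincaré and Hardy inequalities bound the error by $C\varepsilon\|V\|^2$. The term containing $\zeta$ then integrates to zero. The rest equals $\int(\Theta-M)(\bar W,\bar W)$, which is nonnegative by Eq. (17).

The deviations of the fields from the background, $r$ times their gradients, and $\dot q,\dot v$ all tend to zero uniformly as $\varepsilon\to0$ in (A), or $Q\to0$ in (B). By Eq. (10) and the same two inequalities, $\mathcal I-\mathcal I_0=o(1)\|V\|^2$. Thus $0=\mathcal I\ge\frac12\|V\|^2$, and $V=0$. This proves Theorem 1. ∎

### D. Radion as a hair

We now prove Theorem 2, which needs no small parameter. Let $s_\oplus$ and $s_\ominus$ be the distances from the two branes. Their sum tends to $d_\infty$ at infinity. If the theorem fails, the sum attains its minimum along a shortest geodesic between the branes, and hence at interior points.

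By Eq. (2), the mean curvature of the $\oplus$-brane is $-4/\ell-\frac\ell6|d\phi|_\gamma^2\le-4/\ell$. That of the $\ominus$-brane, for its inward normal, is $4/\ell$. Along normal geodesics, Eq. (1) gives

$$(\mathrm{tr}K)'=-|K|^2+4/\ell^2\le-\tfrac14(\mathrm{tr}K)^2+4/\ell^2 .\tag{21}$$

Near an interior minimum, a shortest path to one brane does not meet the other. There we have $\Delta_Gs_\oplus\le-4/\ell$ and $\Delta_Gs_\ominus\le4/\ell$ in the barrier sense.

A function that is superharmonic in this sense is constant near an interior minimum [16]. So $s_\oplus+s_\ominus$ is constant throughout the bulk, and both inequalities are equalities. Equality in Eq. (21) forces $K=-1/\ell$ on the level sets of $s_\oplus$, so $S=0$ on the $\oplus$-brane. Equation (2) then gives $T=0$, which contradicts $Q\neq0$. ∎

The theorem also covers $a=0$, where the radion of the effective theory is constant.

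## V. View from the Bulk

We now prove Theorem 3. On the horizon, $\beta$ and the gradients of invariant scalars along $X$ vanish.

### A. Strings with arbitrary charge

By Eqs. (18) and (20), Eqs. (11) and (12) reduce on the horizon to

$$\tfrac12\varepsilon^{-2}\partial_y(u^3\partial_yq)=M+O(\varepsilon),\qquad\varepsilon^{-2}\partial_y(u\,\partial_yv)=O(\varepsilon),$$

uniformly in $y$. Here we used Eq. (5), and the fact that the effective radion equation gives $\Delta\sigma_0=0$ at the horizon. Integrating from $y=1$, we find

$$\frac{d\ln\hat R}{ds}=-\frac{\ell\,(1-y)}{2(\sigma_H-y)^2}\,\big[\rho_H+O(\ell)\big],\tag{22}$$

where $\sigma_H$ and $\rho_H>0$ are the horizon values for $p_0$. This is negative for $y<1$, which proves part (A). The narrowing found in Ref. [4] is therefore a property of the full solution.

### B. Strings with arbitrary length

Set $r_H=1$, and absorb the constant $\phi_0$ into $Q$. At order $Q^2$ the equations for $v$ and $\beta$ are homogeneous, so these fields are unchanged.

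Write $q=q_0+Q^2h+O(Q^4)$ and $Y=-\varepsilon^{-2}u_0^3\partial_yh$. Equations (11) and (15) give

$$\Delta_LY-\varepsilon^{-2}u_0^3\partial_y^2Y=0,\qquad Y|_0=r^{-4}\mathrm{diag}(-1,-1,1,1),\qquad Y|_1=0 .$$

The trace and divergence of $Y$ solve coercive Dirichlet problems with zero data. So $Y$ is transverse and traceless.

By Appendix A, the function $P=Y^\theta_\theta+\frac{2(r-1)}{4r-3}Y^r_r$ then satisfies

$$\mathcal HP-\varepsilon^{-2}u_0^3\partial_y^2P=0,\qquad P|_0=b(r),\qquad P|_1=0,\tag{23}$$

$$\mathcal H=-\Delta-\frac{6}{r^2(4r-3)^2},\qquad b=\frac{2r-1}{r^4(4r-3)}>0 .\tag{24}$$

The only negative eigenvalue of $\mathcal H$ is $-m_*^2$, with a positive eigenfunction $\varphi_*$. The horizon shape is

$$\frac{d\ln\hat R}{ds}=-\frac{\ell\,Q^2}{4u_0^2}\,P(1,y)+O(Q^4).\tag{25}$$

The error is controlled in $C^1(I)$, and it vanishes at $y=1$ by Eq. (2). No expansion in $\ell$ has been made.

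The operator $-\varepsilon^{-2}u_0^3\partial_y^2$ is self-adjoint for the weight $u_0^{-3}$. Its Dirichlet eigenfunctions $\chi_n$ are obtained by applying $u_0^3\partial_y$ to the KK modes, so its eigenvalues are the $m_n^2$. We choose $\chi_n'(0)>0$. Projecting Eq. (23) gives

$$(\mathcal H+m_n^2)P_n=\varepsilon^{-2}\chi_n'(0)\,b,\qquad P_n(r)=\int_0^1P\chi_nu_0^{-3}dy .\tag{26}$$

*The case $m_1>m_*$.* The operator in Eq. (23) is coercive. Testing with the negative part of $P$ gives $P\ge0$. The horizon is interior to $X$, so the strong maximum principle gives $P(1,y)>0$ for $y<1$, and Hopf's lemma gives $\partial_yP(1,1)<0$. Thus $P(1,y)\ge C(1-y)$ with $C>0$. By Eq. (25), $\hat R$ is strictly decreasing for small $Q$.

*The case $m_1<m_*$.* Put $\eta_m=-(\mathcal H+m^2)^{-1}b$. We claim that $\eta_m(1)>0$ for all $0<m<m_*$.

Since $\varphi_*$ and $b$ are positive, $\eta_m(1)\to+\infty$ as $m\uparrow m_*$. By continuity in $m$, it suffices to exclude $\eta_m(1)=0$.

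Suppose $\eta_m(1)=0$, and put $N=r(r-1)\eta_m'$. Then

$$N'=r^2b+\Big[m^2r^2-\frac6{(4r-3)^2}\Big]\eta_m,\qquad N(1)=0,\quad N'(1)=1 .$$

Assume $N'$ has a first zero $r_1$. Then $\eta_m>0$ on $(1,r_1]$, so the bracket is negative at $r_1$. The bracket is increasing, so it is negative on all of $[1,r_1]$.

On this interval $N'\le r^2b\le r^{-2}$. Two integrations give $\eta_m\le1-1/r$. Therefore

$$N'\ge\frac{2r-1}{r^2(4r-3)}-\frac{6(r-1)}{r(4r-3)^2}=\frac{2(r-1)^2+1}{r^2(4r-3)^2}>0$$

at $r_1$, a contradiction. Hence $N'>0$ everywhere and $\eta_m$ is positive and increasing. This is impossible for $\eta_m\in L^2$, and the claim follows.

Equation (26) now gives $P_1(1)<0$. Since $\chi_1>0$, the function $P(1,y)$ is negative somewhere, while $P(1,0)=1$. For small $Q$, the radius $\hat R$ therefore first decreases and later increases. It has an interior local minimum.

*The case $m_n\to m_*$.* Vary $\varepsilon$ at fixed $\sigma_0$. The function $P-(1-y)b$ solves a Dirichlet problem with the fixed source $-(1-y)\mathcal Hb$. Only the simple eigenvalue $m_n^2-m_*^2$ of that problem approaches zero. The spectral theorem and elliptic estimates give

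$$(m_n^2-m_*^2)\,P\longrightarrow C\,\varphi_*(r)\chi_n(y)$$

locally uniformly. Equation (26) shows that $C\neq0$. Since $\chi_n$ changes sign $n-1$ times, Eq. (25) completes the proof of Theorem 3. ∎

At $m_n=m_*$, Eq. (26) has no decaying solution, because $b$ is not orthogonal to $\varphi_*$. The values excluded in Theorem 1(B) are thus real resonances of the expansion in $Q^2$.

## VI. Conclusion

The radionic black strings of Ref. [4] are limits of smooth solutions of the five-dimensional Einstein equations and junction conditions. Their radion hair and their narrowing horizon persist in the full theory.

For small charge, the strings also exist on the far side of the Gregory–Laflamme threshold. There the reduced radius $\hat R$ is no longer monotonic, and the change occurs exactly at the threshold. This realizes the more complicated horizons suggested in Ref. [4].

We have not proved dynamical stability in five dimensions, and we expect the strings with necks to inherit the instability of the neutral string. Existence at the resonances, and for large charge outside the regime of small $\ell$, remains open.

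## Appendix A: The negative mode

Let $q_0$ be Schwarzschild with $r_H=1$. On radial functions, $\Delta=r^{-2}\partial_r\,r(r-1)\partial_r$.

An invariant traceless tensor $h$ is determined by $h_1=h^r_r$ and $h_2=h^\theta_\theta$. It is transverse when

$$r(r-1)h_1'=(1-2r)h_1+(2r-3)h_2 .\tag{A1}$$

The Lichnerowicz operator acts by

$$\begin{aligned}
-(\Delta_Lh)_1&=\Delta h_1+r^{-3}\Big[(2-4r)h_1+(4r-10)h_2-\frac{h_1+h_2}{r-1}\Big],\\
-(\Delta_Lh)_2&=\Delta h_2+r^{-3}\big[2(r-1)h_1+(6-2r)h_2\big].
\end{aligned}$$

Put $c[h]=h_2+\omega h_1$ with $\omega=2(r-1)/(4r-3)$. Then $\omega'=2/(4r-3)^2$ and $\Delta\omega=(6-4r)/[r^2(4r-3)^3]$. We use

$$\Delta h_2+\omega\Delta h_1=\Delta c-h_1\Delta\omega-2(1-1/r)\,\omega'h_1'$$

and eliminate $h_1'$ with Eq. (A1). In $-c[\Delta_Lh]-\Delta c$, the coefficient of $h_2$ is then $6/[r^2(4r-3)^2]$, and that of $h_1$ is $\omega$ times this. Hence

$$c[\Delta_Lh]=\mathcal H\,c[h].$$

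The regular solution of $\mathcal Hc=0$ is $(2r-3)/(4r-3)$, which has one node. By Sturm's theorem, $\mathcal H$ has exactly one negative eigenvalue on radial functions.

The negative spectrum of $\Delta_L$ is discrete, since the curvature decays. A negative eigentensor is transverse and traceless, because $-\Delta\geq0$ on its trace and divergence. If $c[h]=0$ and $h\ne0$, Eq. (A1) gives $h_1\sim(r-1)^{-1}$, which is singular. So $c$ is injective on smooth transverse traceless tensors.

It follows that the spectrum of $\Delta_L$ on invariant tensors lies in $\{-m_*^2\}\cup[0,\infty)$. The negative eigenvalue of $\mathcal H$ is the eigenvalue $-m_*^2$ of Ref. [14].

## Appendix B: Proof of Lemma 2

Norms here are $L^2$ norms, and $\|U\|_y=\|U\|+\|\partial_yU\|$. The value of $U$ on a brane is bounded by $C\|U\|_y$.

Consider the weak problem on $H^1\cap\ker\Pi$. In case (A), $\mathcal M$ has a gap on $\ker\Pi$ that is uniform in $x$. For small $\varepsilon$, this gap dominates the curvature terms and the gradients of the weights, so the problem is coercive.

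In case (B), the two parts of $\mathcal P$ commute. By Appendix A, its tensor spectrum on $\ker\Pi$ lies in $\{m_n^2-m_*^2\}_{n\ge1}\cup[m_1^2,\infty)$, which excludes zero. Its other two blocks are strictly positive.

In both cases there is a unique weak solution, and

$$\varepsilon^{-1}\|\nabla U\|+\varepsilon^{-2}\|U\|_y\le C(\|f\|+\|g\|).\tag{B1}$$

It satisfies $\mathcal PU=f+\lambda$ with $\lambda=\Pi(\mathcal PU-f)$. Since $\Pi U=0$, the function $\lambda$ is a combination of $\Pi f$, $g$ and $[\Pi,\Delta]U$. Thus

$$\mathcal P'U=(1-\Pi)f+O(1)g+O(r^{-1})\nabla U+O(r^{-2})U,\tag{B2}$$

where $\mathcal P'=-\Delta+\varepsilon^{-2}(\mathcal M+\Pi)$. The coefficients may include averages over $y$.

The operator $\mathcal P'$ is coercive on tensors of every rank, without the constraint $\Pi U=0$. So Eq. (B1) holds for it, with $f$ replaced by $f'=\mathcal P'U$. Testing with $-\Delta U$ gives

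$$\|\Delta U\|^2+\varepsilon^{-2}\|\nabla U\|_y^2\le C\|f'\|\,\|\Delta U\|+C\big(\|g\|_{H^1}+\varepsilon^{-2}\|U\|_y\big)\|\nabla U\|_y .$$

The equation then bounds $\varepsilon^{-2}\partial_y^2U$. Altogether,

$$\mathcal N(U):=\sum_{i=0}^2\varepsilon^{i-2}\|\nabla^iU\|_{H^{2-i}(I;L^2)}\le C\big(\|\mathcal P'U\|+\|g\|_{H^1}\big).\tag{B3}$$

Apply Eq. (B3) to $r^k\nabla^jU$ for $0\le j\le4$ and $0\le k\le j+1$, by induction on $j$ and then on $k$. Difference quotients and truncated weights justify each step.

A commutator with $r^k$ lowers $k$. A derivative falling on a coefficient lowers $j$ and gains a factor $1/r$. These terms, the curvature commutators and the last two terms of Eq. (B2) are bounded by earlier steps or by Eq. (B1). The data are bounded by $\|f\|_{L^2(I;Z_2)}+\|g\|_{Z_1\cap Z_2}$. The sum of the $\mathcal N(r^k\nabla^jU)$ controls $\|U\|_{\mathcal X}$. ∎

## Appendix C: Effective black holes

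We check that Theorem 1(A) applies for every $Q\neq0$ and every asymptotic radion. Fix $c>0$ and use the harmonic coordinate $t<0$ of Ref. [17]:

$$q=A\,d\tau^2+A^{-1}\big[d\varrho^2+\varrho(\varrho+2c)\,d\Omega^2\big],\qquad e^{2ct}=\frac{\varrho}{\varrho+2c}.$$

Put $\sigma=\cosh^2z$ and $\mathcal V=Q^2Ae^{-2a\phi}$. The effective equations hold if $(\ln A)_t=2c+j$, $\sigma\phi_t=-aj$ and

$$j_t=\mathcal V,\qquad \mathcal V_t=\mathcal V\Big(2c+j+\frac{2a^2j}{\sigma}\Big),\qquad 6z_{tt}=\frac{a^2j^2\sinh z}{\cosh^3z},$$

together with the constraint $\frac12(\ln A)_t^2+|\Phi_t|^2_{\mathsf g}-\mathcal V=2c^2$.

Take the unstable orbit with $\mathcal V>0$ of the rest point $j=\mathcal V=z_t=0$, $z=z_H\ge0$. It is analytic in $e^{2ct}$, so the horizon is regular. The constraint is conserved and holds at $t=-\infty$.

Along this orbit $\mathcal V_t\ge2c\mathcal V$, and no variable blows up while $\mathcal V$ is bounded. So $\mathcal V$ reaches $Q^2$. Translate $t$ so that this happens at $t=0$, which is spatial infinity, and set $A(0)=1$ and $\phi(0)=0$. The fields are analytic in $1/\varrho$ there.

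The value $z(0)\ge z_H$ is continuous in $z_H$ and vanishes at $z_H=0$. It therefore takes every positive value, so every $\Psi_\infty\in(0,1)$ occurs.
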